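\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amsfonts, enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Locally connected graphs and rigidity in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every connected, locally 2-connected graph is generically rigid in 3-space. In particular, this holds for connected, locally Hamiltonian simple graphs, and for simple graphs with an edge-maximal embedding on a surface. A connected, locally 2-connected graph with $n$ vertices therefore has at least $3n-6$ edges, and we show that equality holds precisely for the graphs obtained from triangulations of the sphere by pasting along triangles. Genericity may be replaced by the condition that no cycle splits into two edge sets of equal total length. We also prove the forest cut conjecture of Chernyshev, Rauch and Rautenbach for graphs whose cycle space is generated by triangles, and we show that every locally connected graph of circumference $c\ge 4$ has a cycle of length $c-1$.
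\end{abstract}

\section{Introduction}

In 1966 Skupie\'n \cite{skupien} considered connected graphs in which the neighbourhood of each vertex has a Hamiltonian cycle. He showed that such a graph with $n$ vertices has at least $3n-6$ edges, and that the extremal graphs are the triangulations of the sphere. Davies and Thomassen \cite{DT} extended this to graphs with multiple edges. They deduced that $3n-6$ is also the minimum size of an edge-maximal embedding, no matter what the surface is.

The number $3n-6$ is also the least number of edges that a rigid graph in 3-space can have. Gluck \cite{gluck}, building on work of Cauchy and Dehn, proved that triangulations of the sphere are generically rigid. Fogelsanger \cite{fogelsanger} proved the same for all closed surfaces and, more generally, for all minimal homology cycles. These theorems start from a global object. A locally Hamiltonian graph does not come with one, since the cycles in the different neighbourhoods need not fit together.

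In this paper we show that the local condition is nevertheless enough, and that it can be weakened: every connected, locally 2-connected graph is generically rigid in 3-space. For simple graphs, this contains the inequality of Skupie\'n, Davies and Thomassen as well as the rigidity of all triangulated surfaces. It also applies where there is no homology cycle at all. For example, the barycentric subdivision of Bing's house with two rooms is contractible, but its graph is locally 2-connected. We determine the locally 2-connected graphs with exactly $3n-6$ edges. We also show that edge lengths need not be generic, as it suffices that no cycle splits into two edge sets of equal total length. For triangulated polyhedra, a theorem of this last kind is due to Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS}.

Kalai \cite{kalai} showed that rigidity lies behind Barnette's lower bound theorem \cite{barnette}, and that it passes from dimension 3 to higher dimensions by coning and gluing. In this way our result gives the lower bound theorem for every pure simplicial complex of dimension at least 2 whose 1-dimensional links are 2-connected and whose links of higher dimension are connected. This class contains the normal pseudomanifolds \cite{fogelsanger}, the doubly Cohen--Macaulay complexes treated by Nevo \cite{nevo}, and the connected Buchsbaum* complexes treated by Athanasiadis and Welker \cite{AW}. It is defined without reference to homology.

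A \emph{forest cut} is a vertex cut that induces a forest. Connected, locally 2-connected graphs have none. Chernyshev, Rauch and Rautenbach \cite{CRR} conjectured that every graph with $n\ge 3$ vertices and fewer than $3n-6$ edges has a forest cut, and they verified this for planar graphs. Bogdanov et al.\ \cite{bogdanov} proved the conjecture with $(19n-28)/8$ in place of $3n-6$. The analogue one dimension lower is known: graphs with fewer than $2n-3$ edges have an independent cut \cite{CY}, and so do all graphs that are not rigid in the plane \cite{clinch}. We prove that a connected graph whose cycle space is generated by triangles is either rigid in 3-space or has a forest cut. This gives the conjectured bound for these graphs and their spanning subgraphs, which include the planar graphs.

Finally, Ryj\'a\v{c}ek \cite{ryjacek} conjectured that a locally connected graph has cycles of all lengths from 3 to its circumference $c$. Clark \cite{clark} had proved this for claw-free graphs. We prove, for all locally connected graphs with $c\ge4$, that the length $c-1$ occurs. We do not settle either of the two conjectures in full.

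\section{Preliminaries}

Graphs are finite and simple, except for one auxiliary graph in the last section. For a set $C$ of vertices, $N(C)$ is the set of vertices outside $C$ with a neighbour in $C$, and $N[C]=C\cup N(C)$. We call $C$ \emph{connected} if it is non-empty and $G[C]$ is connected. A graph $G$ is \emph{locally connected}, \emph{locally 2-connected} or \emph{locally Hamiltonian} if $G[N(v)]$ is connected, 2-connected or Hamiltonian, respectively, for every vertex $v$. A 2-connected graph has at least 3 vertices. A simple graph with at least 4 vertices and an edge-maximal embedding on a surface is connected and locally Hamiltonian \cite{DT}, and hence locally 2-connected.

A placement of the vertices of $G$ in $\mathbb{R}^d$ is \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. The graph is \emph{$d$-rigid} if every continuous motion of a generic placement that preserves the lengths of the edges preserves all distances. This does not depend on the generic placement \cite{AR}. By \emph{rigid} we mean 3-rigid. A graph is 1-rigid if and only if it is connected, and a graph with a $d$-rigid spanning subgraph is $d$-rigid. We use the following standard facts, see \cite{whiteley}. The last one is Whiteley's vertex splitting theorem \cite{split}.

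\begin{enumerate}[label=(R\arabic*)]
\item A $d$-rigid graph with $n\ge d$ vertices has at least $dn-\binom{d+1}{2}$ edges. If equality holds, then each subgraph with $h\ge d$ vertices has at most $dh-\binom{d+1}{2}$ edges.
\item Joining a new vertex to all vertices of a $d$-rigid graph gives a $(d+1)$-rigid graph.
\item The union of two $d$-rigid graphs with at least $d$ common vertices is $d$-rigid.
\item If $G+xy$ is $d$-rigid and $x,y$ lie in a $d$-rigid subgraph of $G$, then $G$ is $d$-rigid.
\item If the ends of an edge $e$ have at least two common neighbours and $G/e$ is rigid, then $G$ is rigid.
\end{enumerate}

A vertex of $N(C)$ is \emph{exposed} (with respect to $C$) if it has a neighbour outside $N[C]$.

\begin{lemma}\label{exposed}
If $G$ is locally 2-connected and $v\in N(C)$ is exposed, then $v$ has at least two neighbours in $N(C)$.
\end{lemma}

\begin{proof}
In the 2-connected graph $G[N(v)]$, the set $N(v)\cap N(C)$ separates the non-empty sets $N(v)\cap C$ and $N(v)\setminus N[C]$.
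\end{proof}

In particular, every minimal vertex cut of a connected, locally 2-connected graph induces a graph of minimum degree at least 2.

\section{Locally 2-connected graphs}

In this section we prove the main result. The induction runs over the following two graphs. Let $C$ be a connected set with $N(C)\neq\emptyset$. Let $G(C)$ be obtained from $G[N[C]]$ by adding a new vertex joined to all of $N(C)$. For $v\in N(C)$, let $G(C,v)$ be obtained from $G[N[C]]$ by adding all missing edges from $v$ to the rest of $N(C)$.

\begin{lemma}\label{main}
Let $G$ be locally 2-connected, let $C$ be a connected set, and let $v\in N(C)$.
\begin{enumerate}[label=(\alph*)]
\item If all vertices of $N(C)\setminus\{v\}$ are exposed, then $G(C,v)$ is rigid.
\item If all vertices of $N(C)$ are exposed, then $G(C)$ is rigid. If moreover $v$ has at least three neighbours in $N(C)$, then $G(C)$ has more than $3|V(G(C))|-6$ edges.
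\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (a) implies (b). Let $z$ be the new vertex of $G(C)$. Contracting $zv$ gives $G(C,v)$. The common neighbours of $z$ and $v$ are the neighbours of $v$ in $N(C)$, and there are at least two of these by Lemma \ref{exposed}. So $G(C)$ is rigid by (R5). If there are at least three, then the contraction removes one vertex and at least four edges, and the last assertion follows from (R1).

We prove (a) by induction on $|C|$. Put $H=G(C,v)$ and $Y=N(v)\cap C$. The set of neighbours of $v$ in $H$ is
\[A=Y\cup (N(C)\setminus\{v\}).\]
Let $C_1,\dots,C_r$ be the vertex sets of the components of $G[C\setminus Y]$, where possibly $r=0$. Then $N(C_j)\subseteq A$, and $N(C_j)$ meets $Y$ because $C$ is connected. Every vertex of $N(C_j)$ is exposed with respect to $C_j$. Indeed, a vertex of $Y$ is adjacent to $v$, which is outside $N[C_j]$, and any other vertex of $A$ has a neighbour outside $N[C]$. The subgraph of $H$ induced by $N[C_j]\cup\{v\}$ is isomorphic to $G(C_j)$, so it is rigid by the induction hypothesis.

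Let $T$ be obtained from $G[A]$ by turning each $N(C_j)$ into a clique. It suffices to prove that $T$ is 2-rigid. For then $T$ together with $v$ is rigid by (R2). Each $N(C_j)$ has at least three vertices by Lemma \ref{exposed}, so $H\cup T$ is rigid by (R3). Finally, $H$ is rigid by (R4).

Consider a vertex $y\in Y$. We claim that its neighbours in $T$ induce a non-empty connected subgraph of $T$. Let $A_y$ be the set of its neighbours in $G$ that lie in $A$. The graph $G[N(y)]-v$ is connected and has all its vertices in $A\cup C_1\cup\dots\cup C_r$. Whenever a path in it leaves $A$ and then returns, it does so through a single $C_j$, and that part of the path can be replaced by an edge of $T$. Hence any two vertices of $A_y$ are joined by a path in $T[A_y]$. If $y\in N(C_j)$, then $A_y$ meets the clique $N(C_j)$ by Lemma \ref{exposed}. So $A_y$ is non-empty, and every other neighbour of $y$ in $T$ is adjacent in $T$ to a vertex of $A_y$. This proves the claim. By (R2), the subgraph $T_y$ of $T$ induced by $y$ and its neighbours is 2-rigid.

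As $C$ is connected, so is $T[Y]$. If $y,y'\in Y$ are adjacent in $T$, then $T_y$ and $T_{y'}$ have two vertices in common. So the union of all $T_y$ is 2-rigid by (R3). A vertex of $A\setminus Y$ has a neighbour in $Y$ or in some $C_j$, and in both cases it is adjacent in $T$ to a vertex of $Y$. Hence this union spans $T$, and $T$ is 2-rigid.
\end{proof}

\begin{theorem}\label{rigid}
Every connected, locally 2-connected graph is rigid. In particular, if it has $n$ vertices, then it has at least $3n-6$ edges.
\end{theorem}

\begin{proof}
Let $v$ be any vertex and put $C=V(G)\setminus\{v\}$. As $G$ and $G[N(v)]$ are connected, so is $C$. Now $N(C)=\{v\}$ and $G(C,v)=G$, so Lemma \ref{main}(a) applies.
\end{proof}

Note that local connectivity is not enough, as $K_4$ minus an edge shows. This graph underlies a planar triangulation with a double edge, so the theorem does not extend to the locally Hamiltonian graphs with multiple edges of \cite{DT}.

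The coning and gluing argument of \cite{kalai} carries the theorem to higher dimensions. The link of the empty face of a complex is the complex itself.

\begin{corollary}
Let $d\ge3$, and let $\Delta$ be a pure simplicial complex of dimension $d-1$ with $n$ vertices. Suppose that the link of each face with at most $d-3$ vertices is connected, and that the link of each face with $d-2$ vertices is a 2-connected graph. Then the graph of $\Delta$ is $d$-rigid, and so has at least $dn-\binom{d+1}{2}$ edges.
\end{corollary}

\begin{proof}
If $d=3$, then the link of a vertex is a spanning subgraph of its neighbourhood, and Theorem \ref{rigid} applies. If $d>3$, then the graph of each vertex link is $(d-1)$-rigid by induction, so the graph of each vertex star is $d$-rigid by (R2). The stars of two adjacent vertices have a facet, and hence $d$ vertices, in common. As $\Delta$ is connected, the result follows from (R3).
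\end{proof}

\section{Locally 2-connected graphs with $3n-6$ edges}

We now describe the graphs for which the bound in Theorem \ref{rigid} is attained. A graph is obtained by \emph{pasting $G_1$ and $G_2$ along a triangle} if it is their union and $G_1\cap G_2$ is a triangle.

\begin{theorem}\label{equality}
A graph with $n$ vertices is connected, locally 2-connected and has exactly $3n-6$ edges if and only if it can be obtained from triangulations of the sphere, each with at least 4 vertices, by repeatedly pasting along triangles.
\end{theorem}

\begin{proof}
These triangulations have the three properties, and pasting preserves them. We prove the converse by induction on $n$. If $n=4$, then $G=K_4$, so assume $n\ge5$.

Consider first the case where $G$ has a vertex cut of size at most 3. By Lemma \ref{exposed}, a minimal such cut is a triangle. So $G$ is obtained by pasting two smaller graphs $G_1,G_2$ along it. For a vertex $s$ of the triangle, $G[N(s)]$ is the union of the neighbourhoods of $s$ in $G_1$ and $G_2$. These have just one edge and its ends in common, and each has a further vertex, so both are 2-connected. Thus $G_1$ and $G_2$ are connected and locally 2-connected. By Theorem \ref{rigid} and a count of edges, each $G_i$ has exactly $3|V(G_i)|-6$ edges, and we apply the induction hypothesis.

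We may now assume that $G$ is 4-connected. By Theorem \ref{rigid} and (R1), no subgraph with $h\ge3$ vertices has more than $3h-6$ edges. Let $z$ be any vertex. We shall show that $G[N(z)]$ is a cycle.

Suppose that $z$ is adjacent to all other vertices. Then $G-z$ is connected and locally connected. So its vertices can be ordered such that the first two are adjacent and each later one has at least two earlier neighbours. Indeed, let $u$ be an already chosen vertex with a neighbour not yet chosen. Then the neighbourhood of $u$ in $G-z$ contains an edge from a chosen vertex to an unchosen one, and we take the latter next. As $G-z$ has only $2(n-1)-3$ edges, the last vertex has degree 3 in $G$, a contradiction.

So $G-N[z]$ has a component, with vertex set $C$, say. Put $S=N(C)$. All vertices of $S$ are adjacent to $z$, and $H_1=G[C\cup S\cup\{z\}]$ is isomorphic to $G(C)$. By Lemmas \ref{exposed} and \ref{main}(b), $H_1$ is rigid and $G[S]$ is 2-regular.

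Let $P$ be the vertex set of a component of $G-V(H_1)$, if there is one, and put $A=N(P)\setminus\{z\}\subseteq S$. Then $|A|\ge3$, because $A\cup\{z\}$ separates $P$ from $C$. Each vertex of $A$ has a neighbour in $C$, and so is exposed with respect to $P$. The graph $H_2=G[P\cup A\cup\{z\}]$ is $G(P,z)$ if $z\in N(P)$, and is isomorphic to $G(P)$ otherwise. So it is rigid by Lemma \ref{main}. Now each $H_i$ has at least $3|V(H_i)|-6$ edges, while $H_1\cup H_2$ has at most $3|V(H_1\cup H_2)|-6$. Hence $H_1\cap H_2=G[A\cup\{z\}]$ has at least $3(|A|+1)-6$ edges, that is, $G[A]$ has at least $2|A|-3$ edges. As $G[S]$ is 2-regular, $A$ is a triangle and a component of $G[S]$.

In particular, no component of $G-V(H_1)$ has neighbours in two components of $G[S]$. Since $G[N(z)]$ is connected, it follows that $G[S]$ is connected, and so is a cycle. If some $P$ existed, then $S=A$ would be a vertex cut of size 3. Hence $G=H_1$, and $G[N(z)]=G[S]$ is a cycle.

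As every neighbourhood is a cycle, the triangles of $G$ form a closed connected surface. It has $n$ vertices, $3n-6$ edges and $2n-4$ faces, so it is the sphere.
\end{proof}

Pasting two triangulations of the sphere along a triangle that is facial in both gives a triangulation of the sphere. Any other choice gives a triangle whose deletion leaves three components, and then its vertices do not have Hamiltonian neighbourhoods. So Theorem \ref{equality} contains the case of equality in Skupie\'n's theorem.

\section{Arbitrary edge lengths and forest cuts}

In this section each edge $e$ has a prescribed length $\ell(e)>0$. A \emph{realization} is a placement of the vertices in $\mathbb{R}^3$ with these edge lengths. A cycle is \emph{balanced} if its edges can be divided into two sets of equal total length.

The next lemma adapts the colouring argument that Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS} gave for polyhedra.

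\begin{lemma}\label{colour}
Let $G$ be a connected graph containing a triangle $Q$. Suppose that no cycle is balanced and that $G$ has infinitely many pairwise non-congruent realizations. Then the vertices can be coloured red, blue and yellow such that
\begin{enumerate}[label=(\roman*)]
\item the set of red vertices is connected and contains $V(Q)$,
\item no triangle has all three colours,
\item the red vertices with a blue neighbour induce a non-empty forest.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $x\cdot y=x_1y_1+x_2y_2+x_3y_3$ and $x^2=x\cdot x$, also for complex vectors. Fix the positions $p_u$ of the three vertices $u$ of $Q$ as in some realization. The equations
\[(p_u-p_v)^2=\ell(uv)^2,\qquad uv\in E(G),\]
define an affine variety over $\mathbb{C}$. It is infinite, so it contains a curve. A branch of this curve at infinity gives a solution in which the coordinates of each $p_v$ are Laurent series in a variable $t$, and some $p_v$ has a pole at $t=0$.

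Consider the subgraph induced by the vertices $v$ for which $p_v$ has no pole. Let $R$ be the vertex set of its component containing $Q$, and colour $R$ red. For $x\in R$, let $\bar x\in\mathbb{C}^3$ be the value of $p_x$ at $t=0$.

The set $N(R)$ is non-empty. For $a\in N(R)$, the series $p_a$ has a pole. Let $\omega_a\neq0$ be its leading coefficient. If $x$ is a red neighbour of $a$, then $(p_a-p_x)^2$ is constant, so $\omega_a^2=0$. If $y$ is another red neighbour of $a$, then
\[2(p_a-p_x)\cdot(p_y-p_x)=\ell(ax)^2-\ell(ay)^2+(p_y-p_x)^2\]
has no pole, so $\omega_a\cdot(\bar y-\bar x)=0$. Thus the plane $\Pi_a=\bar x+\omega_a^\perp$ contains $\bar y$ for every red neighbour $y$ of $a$, and does not depend on the choice of $x$.

The plane $\omega_a^\perp$ has a basis $\omega_a,\eta_a$ with $\eta_a^2=1$, because the form is non-degenerate on $\mathbb{C}^3$. Hence
\begin{equation}\label{square}
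w^2=(w\cdot\eta_a)^2\qquad\text{for all } w\in\omega_a^\perp,
\end{equation}
and the only vectors $w\in\omega_a^\perp$ with $w^2=0$ are the multiples of $\omega_a$.

Suppose that $a,b\in N(R)$ are adjacent and have a common red neighbour $x$. Then
\[2(p_a-p_x)\cdot(p_b-p_x)=\ell(ax)^2+\ell(bx)^2-\ell(ab)^2\]
is constant, so $\omega_a\cdot\omega_b=0$. Therefore $\omega_b$ is a multiple of $\omega_a$, and $\Pi_a=\Pi_b$.

Now fix $a\in N(R)$. Colour blue all $b\in N(R)$ with $\Pi_b=\Pi_a$, and colour the remaining vertices yellow. Then (i) and (ii) hold. If $x_1x_2\dots x_kx_1$ is a cycle of red vertices with blue neighbours, then all $\bar x_i$ lie in $\Pi_a$. By \eqref{square}, $(\bar x_{i+1}-\bar x_i)\cdot\eta_a=\pm\ell(x_ix_{i+1})$ for each $i$, with indices modulo $k$. These numbers sum to zero, so the cycle is balanced, a contradiction. This proves (iii).
\end{proof}

\begin{theorem}\label{finite}
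Let $G$ be a connected, locally 2-connected graph with edge lengths such that no cycle is balanced. Then $G$ has only finitely many realizations up to congruence.
\end{theorem}

\begin{proof}
Suppose not, and let $Q$ be a triangle of $G$. Among the colourings satisfying (i)--(iii) of Lemma \ref{colour}, choose one with as few red vertices as possible. Let $F$ be the forest in (iii), and let $s$ be a vertex of degree at most 1 in $F$.

Let $B$ be the set of blue neighbours of $s$. By (ii), a vertex of $N(s)\setminus B$ with a neighbour in $B$ is red, and so is a neighbour of $s$ in $F$. There is at most one such vertex. As $G[N(s)]$ is 2-connected, it follows that all neighbours of $s$ are blue, except possibly for one neighbour $s'$ in $F$. By (i), $s'$ exists and $s$ is not in $Q$.

Recolour $s$ blue. Then (i) still holds, since $s$ had only one red neighbour, and (ii) still holds, since $s$ has no yellow neighbour. The new forest in (iii) is $F-s$, which contains $s'$. This contradicts the choice of the colouring.
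\end{proof}

A generic placement has no balanced cycle. Indeed, for a given cycle, the product of all signed sums of its edge lengths is a polynomial in the coordinates with integer coefficients. This polynomial is non-zero, because the edge lengths of a cycle in 3-space range over a set with non-empty interior. So Theorem \ref{finite} gives a second proof of Theorem \ref{rigid}, and Lemma \ref{colour} applies to every connected graph that contains a triangle and is not rigid.

\begin{theorem}\label{forest}
Let $G$ be a connected graph with $n\ge3$ vertices whose cycle space over $\mathbb{F}_2$ is generated by triangles. If $G$ is not rigid, and in particular if $G$ has fewer than $3n-6$ edges, then $G$ has a forest cut.
\end{theorem}

\begin{proof}
If $G$ has no triangle, then it is a tree and has a cut vertex. So let $Q$ be a triangle, and apply Lemma \ref{colour} to the edge lengths of a generic placement. Let $F$ be the forest in (iii), and let $D$ be the set of edges with one red and one blue end.

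By (ii), every triangle has an even number of edges in $D$. Hence so does every cycle, and $D$ is the set of edges between the two parts $X,X'$ of a partition of $V(G)$. By (i), we may assume that all red vertices are in $X$. Then every edge between $X$ and $X'$ has an end in $F$. The set $X'$ is non-empty because $D$ is, and $X\setminus V(F)$ is non-empty because $F$ does not contain $Q$. So $V(F)$ is a forest cut.
\end{proof}

A forest cut of a graph is also a forest cut of each spanning subgraph. A planar graph with $n\ge 3$ vertices and fewer than $3n-6$ edges is a spanning subgraph of a triangulation minus an edge, and Theorem \ref{forest} applies to the latter.

The statement about rigidity needs some hypothesis on the cycle space. Two copies of $K_5$ joined by a perfect matching form a graph that is not rigid and in which every vertex cut contains a triangle. This graph has $3n-5$ edges, so it does not contradict the conjecture in \cite{CRR}.

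\section{Long cycles in locally connected graphs}

In this section we only assume local connectivity. We use the theorem of Thomassen \cite{T96} that a bipartite graph with exactly one Hamiltonian cycle has a vertex of degree 2 in each colour class. The idea of applying such a theorem after contracting subpaths of a longest cycle is from \cite{T97}.

\begin{theorem}
Every locally connected graph of circumference $c\ge4$ has a cycle of length $c-1$.
\end{theorem}

\begin{proof}
The graph $G$ contains a triangle, so assume $c\ge5$, and suppose that there is no cycle of length $c-1$. Let $W$ be the vertex set of a longest cycle. A \emph{system} consists of a cycle $D$ with vertex set $W$, two disjoint sets of edges of $D$, called \emph{free} and \emph{locked}, and for each locked edge $e$ a triangle $t(e)$ of $G[W]$ containing $e$. We require the following.
\begin{enumerate}[label=(\roman*)]
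\item The bipartite graph $I$ on $W$ and the set of locked edges, in which each locked edge $e$ is joined to the three vertices of $t(e)$, is a forest.
\item Every vertex of $W$ that is isolated in $I$ is an end of a free edge.
\end{enumerate}
Declaring all edges of a longest cycle on $W$ free gives a system.

Consider the systems with as few free edges as possible. In such a system, every free edge $e$ has a \emph{private end}, that is, an end which is isolated in $I$ and lies on no other free edge. For otherwise $e$ could be removed from the set of free edges. Let the \emph{weight} of $e$ be the minimum, over its private ends $q$, of the distance in $G[N(q)]$ between the two neighbours of $q$ on $D$. Among these systems, choose one of minimum total weight.

Let $e=qa$ be free, where $q$ is a private end attaining the weight, and let $q^*$ be the other neighbour of $q$ on $D$. The edge $qq^*$ is neither free nor locked. Let $b$ be the successor of $a$ on a shortest path from $a$ to $q^*$ in $G[N(q)]$. Then $b\in W$, since $D$ is a longest cycle. Put $t(e)=qab$. The vertices $a$ and $b$ lie in the same component of $I$, since otherwise we could lock $e$ with this triangle. So neither is isolated in $I$. It follows that $q$ belongs to no triangle $t(f)$ with $f\ne e$.

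Let $A$ be the set of free and locked edges. The triangles $t(e)$, $e\in A$, cover $W$, so $|A|\ge2$. Define a bipartite multigraph $H$ whose colour classes are $A$ and the set of the $|A|$ paths that form $D-A$. For each $e\in A$ and each vertex $x$ of $t(e)$, add an edge from $e$ to the path containing $x$. The cycle $D$ gives a Hamiltonian cycle of $H$, and every $e\in A$ has degree 3 in $H$. So $H$ has a second Hamiltonian cycle. This follows from Thomassen's theorem if $H$ is simple, and by exchanging two parallel edges otherwise.

The second cycle selects an edge $e'$ of each $t(e)$, and $e'\neq e$ for at least one $e$. Linking the edges $e'$ by subpaths of the paths in $D-A$ gives a cycle $D'$ of $G$. (It cannot degenerate to a single edge, as then two triangles with a common edge would cover $W$.) Each vertex of $W$ outside $D'$ is the vertex of some $t(e)$ that is not on $e'$. We can insert these vertices one at a time into the corresponding edges $e'$. As there is no cycle of length $c-1$, we conclude that $V(D')=W$.

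Hence $D'$ contains all of $D-A$, and every vertex lies on as many edges $e'$ as edges $e\in A$. In particular, if $e=qa$ is free, with $q$ and $b$ as above, then $e'$ is $qa$ or $qb$. Let $e'$ be free or locked according as $e$ is, and keep the triangles of the locked edges. This gives a system on $D'$ with the same number of free edges, in which each $q$ is still a private end. No weight has increased, and the weight of a free edge has decreased if $e'=qb$. So $e'=e$ for all free edges $e$.

Finally, for each locked edge $e$ with $e'\ne e$, take the two edges of $I$ that join $e$ to the vertices lying on exactly one of $e,e'$. These edges form a non-empty subgraph of $I$ in which all degrees are even. This contradicts (i).
\end{proof}

The proof uses that a common neighbour of two consecutive vertices of a longest cycle lies on that cycle. This fails for shorter cycles, and we have not been able to obtain the remaining lengths in Ryj\'a\v{c}ek's conjecture.

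\end{document}
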